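\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{Theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{assumptions}{Assumptions}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbb G}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ll}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title[Non-monotonicity of Anderson localization]{Spectral theory of clique trees and non-monotonicity of Anderson localization in the disorder}
\author{Claude}
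\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that increasing the disorder can destroy Anderson localization.
There are Cayley graphs and smooth, even, unimodal single site densities for which dynamical localization at all energies and the presence of absolutely continuous spectrum alternate any given number of times as the coupling grows.
For the uniform distribution the same happens on suitable periodic graphs.
Adding an independent i.i.d.\ potential to a completely localized Anderson model can also create absolutely continuous spectrum.
All of this follows from one criterion for the spectral type on trees of large cliques.
\end{abstract}

\maketitle

\section{Introduction and Results}

The aim of this article is to decide whether Anderson localization is monotone in the strength of the disorder.
Let $A$ be the adjacency operator of an infinite graph of bounded degree and consider the Anderson model
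$$H_\lambda=A+\lambda V,$$
where the $V_x$ are independent with a common bounded density $\rho$.
For large $\lambda$ the whole spectrum is localized \cite{FS,AM,Ai}.
For small $\lambda$ there is absolutely continuous spectrum on regular trees \cite{Kl,ASW,FHS,AW1} and, by the recent preprint \cite{OA}, on $\ZZ^d$, $d\geq3$, with uniform $\rho$.
In the usual phase diagram the two regimes meet at one critical disorder, cf.\ \cite{An,AW2,Sch}.
This picture takes for granted a positive answer to the following question.

\smallskip
\begin{center}
\emph{If $H_\lambda$ is localized at all energies, does this remain true for all larger $\lambda$?}
\end{center}
\smallskip

For percolation the analogous statement follows from the standard coupling.
For the vertex reinforced jump process, which is tied to a random Schr\"odinger operator with a special dependent potential, it is a theorem of Poudevigne-Auboiron \cite{Po}.
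For the Anderson model we know of neither a general proof nor an earlier counterexample.
We show that the answer is no, even on Cayley graphs (Theorem~\ref{th-cayley}), and on periodic graphs even for the uniform distribution (Theorem~\ref{th-periodic}).
The graphs are unweighted, and there is no magnetic field and no background potential.

It is well known that at a \emph{fixed} energy more disorder may produce extended states, because the mobility edge moves; for trees see \cite{AW1}.
On trees of large degree the mobility edges have been located in \cite{AL}.
These results give no delocalization beyond a coupling at which all energies are localized.
Such an `inverse Anderson transition' was seen numerically in a flat band model \cite{GNM}, see also \cite{LDZR}, and there is a solvable version with correlated disorder \cite{Lo}.
For deterministic quasi-periodic chains, re-entrant localization was found numerically in \cite{RMTB} and established at the level of Lyapunov exponents in \cite{YT}.

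Our graphs are trees of cliques. Related graphs were studied in the physics paper \cite{PT}.
The hopping inside a clique has rank one, so the potential enters through an empirical mean of the variables $(\lambda V_x-E)^{-1}$.
Sadel used the self-averaging of such means, at energies off the support of the potential, to obtain absolutely continuous spectrum on antitrees and one-channel graphs \cite{Sa1,Sa2}.
Inside the support they have Cauchy type fluctuations, as analyzed for the complete graph in \cite{AShW}.
We work between these two situations, where the fluctuations are small and can \emph{decrease} with $\lambda$.
Localization is then proved with the fractional moment method \cite{AM,Ai}, and delocalization with a one-step version of the resonance mechanism of Aizenman and Warzel \cite{AW1}.

Throughout, $p$ is a large integer and
$$q=\lfloor p^{3/4}\rfloor,\qquad b=p^{1/100},\qquad w=p^{-1/100}.$$
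Constants $c,C>0$ do not depend on $p$, while $C_p$ may. The symbols $O$ and $o$ refer to $p\to\infty$.
An even function is called unimodal if it is non-increasing on $[0,\infty)$.

\begin{definition}
A random operator $H$ on a graph is \emph{completely localized} if for some $\kappa>0$ and every vertex $x$
$$\sum_y \exp(\kappa\, d(x,y))\;\EE\,\sup_{t\in\RR}\big|\langle\delta_y,\exp(-itH)\delta_x\rangle\big|<\infty .$$
By the RAGE theorem, $H$ then has pure point spectrum almost surely.
We say that $H$ has an \emph{a.c.\ interval} if there is a non-empty open interval which almost surely belongs to the spectrum and in which the spectrum is almost surely purely absolutely continuous.
\end{definition}

\subsection{Clique trees}

\begin{definition}
The \emph{clique tree} $\GG_p$ is the Cayley graph of the free product of $\ZZ/p\ZZ$ with $q$ copies of $\ZZ/2\ZZ$, generated by all non-trivial elements of the factors.
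\end{definition}

The cosets of $\ZZ/p\ZZ$ are complete graphs, the \emph{cliques}. All other edges are called \emph{bridges}.
Each vertex lies in one clique and on $q$ bridges, and contracting the cliques gives a tree of degree $pq$.

We also allow a periodic decoration. Fix $\ell\geq0$ and integers $M_1,\dots,M_\ell$.
Enlarge every clique to a complete graph on $p+\ell$ vertices by adding $\ell$ \emph{extra} vertices to the $p$ \emph{ordinary} ones, and attach $M_j$ leaves to the $j$-th extra vertex.
A clique together with its leaves is a \emph{cell}.
The resulting graph $\GG$ is \emph{periodic}, in the sense that its automorphism group has finitely many orbits. For $\ell=0$ it is $\GG_p$.

It is convenient to shift the energy by one and to measure it in units of $p$. Thus we consider
\begin{equation}\label{eq-H}
\Hh=A+1+pU\quad\text{on }\ell^2(\GG),\qquad E=pe,
\end{equation}
where the $U_x$ are independent with density $f$.

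\begin{assumptions}\leavevmode
\begin{enumerate}
\item[\rm(A1)] $\ell\leq p^{0.76}$, and $M_j\leq p^2$ for all $j$.
\item[\rm(A2)] $f$ is supported in $[-b,b]$ and has total variation at most $b$. In particular $f\leq b$.
\item[\rm(A3)] $f=f_0+f_1$, where $f_0\geq0$ is supported in $[-\frac1{10},\frac1{10}]$ and $0\leq f_1\leq p^{-1/5}$. If $\ell>0$, then $f_1=0$.
\end{enumerate}
\end{assumptions}

\subsection{The mean field level}

Since $\int f_1\leq 2p^{-0.19}$, almost all of the mass is carried by $f_0$. The function
$$g(e)=\int\frac{f_0(u)}{u-e}\,du,\qquad e>\tfrac1{10},$$
is increasing, and for large $p$ we have $\frac12\leq g'\leq3$ on $[0.8,1.2]$.
Let $e_*$ be the solution of $g(e_*)=-1$. If $f_0$ is supported in $[-\delta,\delta]$, then $|e_*-1|\leq\delta+o(1)$.
The energy $pe_*$ is the mean field approximation for the level that comes from the constant vector on a clique. We put
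$$I=[e_*-w,\,e_*+w].$$
Eliminating the leaves gives a vertex $j$ of a clique the effective potential
\begin{equation}\label{eq-Y}
Y_j=U_j-e-\frac1p\sum_{i\text{ leaf at }j}\frac1{1+pU_i-pe}\,.
\end{equation}
Its density $f_{j,e}$ is an average of translates of $f$. For an ordinary vertex, $f_{j,e}=f(\cdot+e)$.
The density of sites in resonance with the mean field level is measured by
$$\varphi=\inf_{e\in I}\frac1p\sum_j\inf_{|\xi|\leq w}f_{j,e}(\xi),\qquad
\varphi_+=\sup_{e\in I}\frac1p\sum_j\sup_{|\xi|\leq w}f_{j,e}(\xi),$$
where $j$ runs through one clique. For $\ell=0$ these are the infimum and supremum of $f$ on $[e_*-2w,e_*+2w]$. Our last assumption is
\begin{enumerate}
\item[(A4)] $\varphi\geq p^{-3/10}$ and $\varphi_+\leq2\varphi$.
\end{enumerate}
Note that (A1)--(A3) already give $\varphi\leq2p^{-1/5}$.

\subsection{Spectral theory}

The spectral type changes when $\varphi$ passes through $q/p\approx p^{-1/4}$.

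\begin{Theo}\label{th-main}
For every $\eps\in(0,\frac1{20}]$ there is $p_0$ such that the following holds for $p\geq p_0$ under {\rm(A1)--(A4)}.
\begin{enumerate}[{\rm(i)}]
\item If $\varphi\geq p^{-1/4+\eps}$ and $f_0$ is even and unimodal, then $\Hh$ is completely localized.
\item If $\varphi\leq p^{-1/4-\eps}$, then $\Hh$ has an a.c.\ interval contained in $pI$.
\end{enumerate}
\end{Theo}

\begin{rem}
The threshold can be guessed as follows.
The resonant sites shift the mean field level of a clique by a random amount of order $p\varphi$.
This level is coupled with strength $1/p$ to each of $pq$ neighboring levels.
So a clique is in resonance with about $q/(p\varphi)$ of its neighbors.
\end{rem}

\section{Application to the Anderson transition}

The quantity $\varphi$ need not increase with the coupling.
It goes up when a new part of the distribution reaches the mean field level, and it goes down again when that part is stretched further.

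\subsection{Cayley graphs}

\begin{Theo}\label{th-cayley}
Each of the following statements holds on $\GG_p$ for all sufficiently large $p$, depending on the data in the statement.
\begin{enumerate}[{\rm(i)}]
\item Let $n\geq1$. There are an even unimodal density $\rho\in C_c^\infty(\RR)$ and couplings $0<\lambda_1<\dots<\lambda_{2n}$ such that $H_{\lambda_k}$ has an a.c.\ interval for odd $k$ and is completely localized for even $k$.
\item Let $\Aa,\Bb\subset(0,\infty)$ be disjoint non-empty compact sets. There is an even density $\rho\in C_c^\infty(\RR)$ such that $H_\lambda$ has an a.c.\ interval for every $\lambda\in\Aa$ and is completely localized for every $\lambda\in\Bb$.
\item There are two independent, bounded, symmetric i.i.d.\ potentials $V$ and $V'$ such that $A+V$ is completely localized and $A+V+V'$ has an a.c.\ interval.
\end{enumerate}
\end{Theo}

\subsection{Periodic graphs}

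In Theorem~\ref{th-cayley} the density is adapted to the graph. One can instead prescribe the density and adapt the graph.

\begin{Theo}\label{th-periodic}
Let $\rho$ be any bounded, even, unimodal density of compact support, for instance the uniform density on $[-1,1]$, and let $n\geq1$.
There are a connected periodic graph of bounded degree and couplings $0<\lambda_1<\dots<\lambda_{2n}$ such that $H_{\lambda_k}$ has an a.c.\ interval for odd $k$ and is completely localized for even $k$.
\end{Theo}

\begin{rem}
(i) For $n\geq2$ these models have no single critical disorder. This does not depend on whether localization is understood in the spectral or in the dynamical sense.

(ii) Our graphs are quasi-isometric to trees and have very large degree.
The results do not decide the question on $\ZZ^d$, on regular trees, or for the uniform distribution on Cayley graphs.
They show that monotonicity cannot be derived from homogeneity of the graph together with independence, symmetry, smoothness and unimodality of the potential.
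\end{rem}

\section{Green's function identities}\label{sec-green}

In Sections~\ref{sec-green}--\ref{sec-ac} we assume (A1)--(A4) and take $p$ large.
All estimates are uniform in the data satisfying these assumptions. Constants may depend on $\eps$ and on the exponent $s\in(0,1)$.

We often use that a measure $\nu$ on $\RR$ with mass at most $m$ and density at most $K$ satisfies
\begin{equation}\label{eq-basic}
\int|\xi-\beta|^{-s}\,\nu(d\xi)\leq\frac{(2K)^s\,m^{1-s}}{1-s}\qquad\text{for all }\beta\in\mathbb C .
\end{equation}
In particular,
\begin{equation}\label{eq-apriori}
\EE\,|pU_x-\beta|^{-s}\leq C\,(b/p)^s .
\end{equation}
We also use spectral averaging \cite{SW}: if $H$ is self-adjoint and $\nu_W$ is the spectral measure of $H+W\delta_x\delta_x^*$ at $\delta_x$, then $\int_\RR\nu_W(\cdot)\,dW$ is the Lebesgue measure.

\subsection{Cones}

Removing a bridge splits $\GG$ into two \emph{cones}, each rooted at an end point of the bridge. All cones are isomorphic as rooted graphs.
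Let $\Gamma(z)$ be the Green's function at the root for the restriction of $\Hh$ to a cone.
For a vertex $j$ of a clique, let $\sigma_j$ be the sum of these functions over the cones joined to $j$ by a bridge. For extra vertices, $\sigma_j=0$.

We use the same notation when some of the bridges are left out. We also use it in a finite connected union $\Lambda$ of cells, and there $z=E$ may be real.
For fixed real $E$ all denominators below have a density, so they are almost surely non-zero.

In every case $\Gamma=(pU_x-\beta)^{-1}$, where $x$ is the root and $\beta$ is independent of $U_x$.
Put $\alpha=0.99$. By \eqref{eq-apriori} we have $\EE|\Gamma/p|^\alpha\leq Cp^{-1.97}$, and therefore
\begin{equation}\label{eq-sigma}
\EE\,|\sigma_j/p|^\alpha\leq Cp^{-1.22},\qquad\sum_{j\in\text{clique}}\EE\,|\sigma_j/p|^\alpha\leq Cp^{-0.22}.
\end{equation}

Let $\im z>0$. Consider either a cell of $\GG$ and the Green's function $G$ of $\GG$, or the root cell of a cone and the Green's function $G$ of that cone.
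The block of $G$ on the cell is the inverse of $\Hh|_{\rm cell}-z-\diag(\sigma_j)$. Taking imaginary parts gives
\begin{equation}\label{eq-ward}
\im G(x,x)\geq|G(x,j)|^2\,\im\sigma_j
\end{equation}
for all $x$ in the cell and all $j$ in its clique. After eliminating the leaves, the block of $G$ on the clique is the inverse of $\diag(1/\gamma_j)+\mathbf 1\mathbf 1^\top$, where
$$\frac1{\gamma_j}=pU_j-z-\sigma_j-\sum_{i\text{ leaf at }j}\frac1{1+pU_i-z}\,.$$
Hence, for $i\neq j$ in the clique,
\begin{equation}\label{eq-rankone}
G(i,j)=-\frac{\gamma_i\gamma_j}{D},\qquad D=1+\sum_k\gamma_k .
\end{equation}

\subsection{Reduction to a Jacobi matrix}

Fix $\Lambda$ and a real energy $E=pe$, and let $G_\Lambda=(\Hh|_\Lambda-E)^{-1}$.
Replace the edges of each clique by a new vertex, its \emph{hub}, joined to all vertices of the clique. This turns $\Lambda$ into a tree.
Consider the matrix on this tree with entries $1$ on the edges, and with diagonal entries $-1$ at hubs, $pU_j-E$ at clique vertices and $1+pU_i-E$ at leaves.
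Its Schur complement after eliminating the hubs is $\Hh|_\Lambda-E$. So $G_\Lambda$ is a block of its inverse.

Given $x,y\in\Lambda$, we eliminate instead all branches hanging off the path from $x$ to $y$ in the tree.
What remains is a Jacobi matrix $T$, indexed by the path, with off-diagonal entries $1$. By Cramer's rule,
\begin{equation}\label{eq-det}
|G_\Lambda(x,y;E)|=|\det T|^{-1}.
\end{equation}
The diagonal entries $d_v$ of $T$ depend on disjoint sets of potentials and are therefore independent. With $\theta_j=\sigma_j/p$, where bridges on the path are left out, they have the following form.
\begin{itemize}
\item At a hub, $d_v=-(1+S)$ with
\begin{equation}\label{eq-S}
S=\sum_{j\in K}X_j,\qquad X_j=\frac1{p\,(Y_j-\theta_j)},
\end{equation}
where $K$ is the clique without its two vertices on the path.
\item At any other vertex, $d_v-pU_v$ is independent of $U_v$.
\item At an ordinary vertex whose hub lies on the path, $d_v=p(U_v-e-\theta_v)$.
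\end{itemize}

\begin{lemma}\label{lem-elim}
Let $\kappa_v=\sup_{\beta\in\RR}\EE|d_v-\beta|^{-s}$. For a subset $F$ of the path, let $T_F$ be the corresponding principal submatrix. Then
$$\EE\,|\det T|^{-s}\leq\EE\,|\det T_F|^{-s}\prod_{v\notin F}\kappa_v .$$
\end{lemma}

\begin{proof}
If $v\in F'$, then $\det T_{F'}=(d_v-\beta)\det T_{F'\setminus\{v\}}$, where neither $\beta$ nor the last determinant depends on $d_v$.
Integrate over $d_v$, and repeat this for each $v\notin F$.
\end{proof}

\subsection{Eigenfunction correlators}

Let $Q_\Lambda(x,y)=\sum_E|\langle\delta_y,P_E\delta_x\rangle|$, where $P_E$ are the eigenprojections of $\Hh|_\Lambda$.
By (A1) we have $\|A+1\|\leq4p$, so all eigenvalues lie in $[-2pb,2pb]$.
The next bound goes back to \cite{Ai}, see also \cite{St}. We include the proof.

\begin{lemma}\label{lem-corr}
With a constant independent of $\Lambda$, $x$ and $y$,
$$\EE\,Q_\Lambda(x,y)\leq C_p\Big(\int_{-2pb}^{2pb}\EE\,|G_\Lambda(x,y;E)|^s\,dE\Big)^{1/(2-s)}.$$
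\end{lemma}

\begin{proof}
Fix all potentials except $W=pU_x\in[-pb,pb]$.
Then $G_\Lambda(x,x;z)=(W-\Theta(z))^{-1}$ and $G_\Lambda(y,x;z)=\psi(z)\,G_\Lambda(x,x;z)$ with rational functions $\Theta,\psi$ that do not depend on $W$.
Let $\nu_W$ be the spectral measure at $\delta_x$.
At an atom $E$ of $\nu_W$ we have $\Theta(E)=W$, and comparing residues gives $\langle\delta_y,P_E\delta_x\rangle=\psi(E)\,\nu_W(\{E\})$.
Thus $Q_\Lambda=\int|\psi|\,d\nu_W$, and $\int|\psi|^2d\nu_W\leq1$ by Cauchy--Schwarz.
H\"older's inequality gives $Q_\Lambda^{2-s}\leq\int|\psi|^sd\nu_W$.

By spectral averaging, the mean of the last integral over $W$ is at most $b/p$ times the integral of $|\psi(E)|^s$ over $\{|E|\leq2pb,\ |\Theta(E)|\leq pb\}$.
On this set $|\psi(E)|\leq2pb\,|G_\Lambda(y,x;E)|$ for every admissible $W$. Now take expectations and use Jensen's inequality.
\end{proof}

\section{Sums over a clique}\label{sec-sums}

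We study the sum \eqref{eq-S} in the following setting. The energy satisfies $|e|\leq2b$, and $K$ is a clique with two vertices removed.
The $\theta_j$ are real random variables, possibly constant, all $Y_j$ and $\theta_j$ are independent, and
\begin{equation}\label{eq-theta}
\sum_{j\in K}\EE\,|\theta_j|^\alpha\leq p^{-1/5}.
\end{equation}
By \eqref{eq-sigma} this covers the hubs of the previous section.
Let $\tilde f_j\leq b$ be the density of $Y_j-\theta_j$. Then $X_j$ has the density
\begin{equation}\label{eq-densX}
\xi\mapsto\frac1{p\xi^2}\,\tilde f_j\Big(\frac1{p\xi}\Big).
\end{equation}
Given a threshold $r\in[p^{-1/3},1]$, put $h=1/(pr)$. We call $j$ \emph{large} if $|X_j|\geq r$, that is, if $|Y_j-\theta_j|\leq h$.
Let $\Ll$ be the event that some index is large, and define
$$S_r=\sum_{j\in K}X_j\,1_{\{|X_j|<r\}},\qquad
m_r(e)=\frac1p\sum_{j\in\text{clique}}\int_{|\xi|>h}\frac{f_{j,e}(\xi)}{\xi}\,d\xi .$$

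\begin{lemma}\label{lem-sums}\leavevmode
\begin{enumerate}[{\rm(a)}]
\item $S$ has a density bounded by $p^2$.
\item $\sum_{j\in K}\|\tilde f_j-f_{j,e}\|_1\leq p^{-0.19}$ and $\EE S_r=m_r(e)+o(r)$.
\item $m_r$ is continuous, and $m_r(e)=\int_{|u-e|>h}\frac{f_0(u)}{u-e}\,du+O(p^{-1/6})$.
\item For $e\in I$,
$$\frac1p\sum_{j\in K}\inf_{|\xi|\leq w/2}\tilde f_j(\xi)\geq\frac\varphi2,\qquad\frac1p\sum_{j\in K}\sup_{|\xi|\leq w/2}\tilde f_j(\xi)\leq3\varphi .$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Condition on the $\theta_j$. Among three fixed ordinary indices choose $j$ with the smallest $|\theta_j|=:\theta$.
Since $|Y_j-\theta_j|\leq3b+\theta$, the conditional density of $X_j$, and hence that of $S$, is at most $pb(3b+\theta)^2$.
Moreover $\PP(\theta>a)\leq a^{-3\alpha}$, so $\EE\theta^2\leq C$. The density of $S$ is therefore at most $Cpb^3\leq p^2$.

(b) By (A2), a shift by $\theta$ changes $f_{j,e}$ in $L^1$ by at most $\min(b|\theta|,2)\leq b|\theta|^\alpha$. With \eqref{eq-theta} this gives the first claim.
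Replacing $\tilde f_j$ by $f_{j,e}$ thus changes $\EE S_r$ by at most $rp^{-0.19}$.
Each of the two missing indices contributes at most $(2b\log p+1)/p=o(r)$ to $m_r(e)$.

(c) The map $e\mapsto f_{j,e}$ is continuous in $L^1$ by dominated convergence.
The function $\frac1p\sum_jf_{j,e}-f_0(\cdot+e)$ is non-negative, bounded by $2p^{-1/5}$, and has integral at most $3p^{-0.19}$.
Its contribution to $m_r(e)$ is at most $4p^{-1/5}\log p+3p^{-0.19}$ in modulus.

(d) We have $\tilde f_j(\xi)=\EE f_{j,e}(\xi+\theta_j)$ and $\sum_j\PP(|\theta_j|>w/2)\leq2bp^{-1/5}\leq1$.
These events and the two missing indices change the averages by $O(b/p)=o(\varphi)$. Now use (A4).
\end{proof}

\begin{prop}\label{prop-upper}\leavevmode
\begin{enumerate}[{\rm(i)}]
\item If $e\in I$, then $\sup_{\beta\in\RR}\EE|S-\beta|^{-s}\leq C\,(\varphi^{-1}\log^4p)^s$.
\item If $e\notin I$ and $f_0$ is even and unimodal, then $\EE|1+S|^{-s}\leq Cp^{0.11s}$.
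\end{enumerate}
\end{prop}

\begin{proof}
For each $j$, condition on the other summands and use \eqref{eq-densX}. This shows that the law of $S$ restricted to $\Ll$ has a density bounded by
$$K_r=\frac1{pr^2}\sum_{j\in K}\sup_{|\xi|\leq h}\tilde f_j(\xi).$$
By \eqref{eq-basic}, the event $\Ll$ contributes at most $CK_r^s$ to the expectation.
By \eqref{eq-basic} and Lemma~\ref{lem-sums}(a), an event of probability at most $\exp(-\log^2p)$ contributes at most $C$. We call such events negligible.

(i) Take $r=\varphi/\log^2p$, so that $h\leq w/2$. Lemma~\ref{lem-sums}(d) gives $K_r\leq3\varphi^{-1}\log^4p$ and
$\sum_j\PP(j\text{ large})\geq ph\varphi=\log^2p$. By independence, $\Ll^c$ is negligible.

(ii) Take $r=p^{-1/20}$, so that $K_r\leq2b/r^2=2p^{0.11}$, and put $a=p^{-1/25}$.
Suppose first that $\int_{e-h}^{e+h}f_0\geq ah$. Then Lemma~\ref{lem-sums}(b) gives
$$\sum_j\PP(j\text{ large})\geq(p-2)ah-1\geq\tfrac12p^{1/100},$$
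and again $\Ll^c$ is negligible.

Otherwise unimodality gives $f_0(u)\leq a$ for $|u|\geq|e|+h$. Let $t(e)$ be the integral in Lemma~\ref{lem-sums}(c).
If $0\leq e\leq\frac12$, then the region $u>e+h$ contributes at most $a\log p$ to $t(e)$.
The region $u<e-h$ has $f_0$-mass $1-o(1)$, and $e-u\leq0.6$ on the support of $f_0$. Hence $t(e)\leq-\frac32$.
By symmetry $t(e)\geq\frac32$ if $-\frac12\leq e\leq0$, and clearly $t(e)>0$ if $e<-\frac12$.
If $e>\frac12$, then $t(e)=g(e)$, and $|1+g(e)|\geq w/2$ because $e\notin I$.
In all cases, Lemma~\ref{lem-sums}(b),(c) yields $|1+\EE S_r|\geq w/3$.

The summands of $S_r$ are bounded by $r$, and
$\operatorname{Var}S_r\leq|K|\,p^{-2}\int_{|\xi|>h}b\,\xi^{-2}d\xi\leq4br$.
Bernstein's inequality gives
$$\PP\big(|S_r-\EE S_r|\geq w/6\big)\leq2\exp\big(-cw^2/(br)\big)=2\exp(-cp^{1/50}).$$
On $\Ll^c$ we have $S=S_r$. So there $|1+S|\geq w/6$ outside a negligible event, and this part contributes at most $Cb^s$.
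\end{proof}

For the lower bound we let one large summand place $S$ at a prescribed point.

\begin{prop}\label{prop-lower}
Let $r=\varphi\log p$. There is a non-empty open interval $J\subset I$, independent of $K$ and of the $\theta_j$, such that for $e\in J$, $|\beta+1|\leq r/2$ and $0<\tau\leq r/2$,
$$\PP(|S-\beta|\leq\tau)\geq\frac{\tau}{128\,\varphi\log^2p}\,.$$
\end{prop}

\begin{proof}
By Lemma~\ref{lem-sums}(c), the continuous function $1+m_r$ is below $-w/3$ at the left end of $I$ and above $w/3>5r$ at the right end.
Choose $J$ such that $4r<1+m_r<5r$ on $J$, and let $e\in J$. Lemma~\ref{lem-sums}(d) gives
$$\PP(\Ll)\leq\frac{6\varphi}{r}=o(1),\qquad\operatorname{Var}S_r\leq6\varphi r+\frac{8}{pw^2}=o(r^2).$$
By Lemma~\ref{lem-sums}(b) and Chebyshev's inequality, with probability at least $\frac12$ no index is large and $|S-m_r(e)|\leq r$.
Hence for each $j$ the event
$$\Ee_j=\Big\{\text{no $i\neq j$ is large, and }\Big|\sum_{i\neq j}X_i-m_r(e)\Big|\leq2r\Big\}$$
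has probability at least $\frac12$. It is independent of $X_j$.
On $\Ee_j$, the condition $|S-\beta|\leq\tau$ says that $X_j$ lies in a certain interval of length $2\tau$ contained in $[-8r,-r]$.
In that case $j$ is the only large index, so the events $\Ee_j\cap\{|S-\beta|\leq\tau\}$ are disjoint.
By \eqref{eq-densX} and Lemma~\ref{lem-sums}(d), their total probability is at least
$$\sum_{j\in K}\frac12\cdot\frac{2\tau}{64\,pr^2}\inf_{|\xi|\leq w/2}\tilde f_j(\xi)\geq\frac{\tau\varphi}{128\,r^2}.$$
This is the claimed bound.
\end{proof}

\section{Complete localization}

Assume the hypotheses of Theorem~\ref{th-main}(i) and put $s=1-\eps/10\geq0.995$.
Let $\Lambda_n(x)$ be the set of $y\in\Lambda$ for which the path from $x$ to $y$ uses exactly $n$ bridges.

\begin{prop}\label{prop-fm}
Uniformly in $\Lambda$, $x\in\Lambda$, $n\geq0$ and $|E|\leq2pb$,
$$\sum_{y\in\Lambda_n(x)}\EE\,|G_\Lambda(x,y;E)|^s\leq C_p\,p^{-3\eps n/4}.$$
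\end{prop}

\begin{proof}
We apply Lemma~\ref{lem-elim} to \eqref{eq-det}.
The first and the last cell contain at most ten vertices of the path, hubs included. These are never put into $F$.
By \eqref{eq-apriori} and Lemma~\ref{lem-sums}(a) they contribute a factor $C_p$. This settles $n\leq1$.

In each of the $n-1$ interior cells the path does one of two things.
Either it \emph{touches} the cell in one ordinary vertex, or it \emph{crosses} the cell through an ordinary vertex, the hub and a second ordinary vertex.
The two ordinary vertices of a crossing are called ports.
The vertex of a touched cell is never put into $F$, and it contributes $\kappa_{\rm t}=C(b/p)^s$.
We now find a factor $\kappa_{\rm c}$ for each crossed cell.

\smallskip
\noindent\textbf{Case 1:} $e\notin I$. Let $F$ be the set of hubs of the crossed cells. Then $T_F$ is diagonal.
By \eqref{eq-apriori} and Proposition~\ref{prop-upper}(ii) we can take
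$$\kappa_{\rm c}=C(b/p)^{2s}p^{0.11s}=Cp^{-1.87s},\qquad\text{so that}\qquad pq\,\kappa_{\rm c}\leq Cp^{-1/10}.$$

\noindent\textbf{Case 2:} $e\in I$. Here we cannot afford the factor $b^{2s}$, and we let $F$ be the set of ports.
Then $T_F$ is a direct sum of independent blocks. Each block is a single port or two ports joined by a bridge.

For a port write $d_v=pZ$ with $Z=U_v-e-\theta_v$. The density of $Z$ is at most $b$.
On $[-\frac12,\frac12]$ it is at most
$$p^{-1/5}+b\,\PP(|\theta_v|>\tfrac1{10})\leq2p^{-1/5},$$
by (A3) and \eqref{eq-sigma}. Consequently $\EE|Z-\beta|^{-s}\leq5$ for $|\beta|\leq\frac14$.
A block of two ports has determinant $p^2Z\,(Z'-p^{-2}Z^{-1})$.
Integrate first over $Z'$, and distinguish between $|Z|\geq1/p$ and $|Z|<1/p$. This gives
$$\EE\,\big|Z\,(Z'-p^{-2}Z^{-1})\big|^{-s}\leq25+Cb^sp^{-1/5}\leq36 .$$
So every port contributes at most $6p^{-s}$. For the hub we use Proposition~\ref{prop-upper}(i), and we obtain
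$$\kappa_{\rm c}=Cp^{-2s}\big(p^{1/4-\eps}\log^4p\big)^s,\qquad
pq\,\kappa_{\rm c}\leq Cp^{\frac74(1-s)-s\eps}\log^4p\leq Cp^{-0.8\eps}.$$

In an interior cell the path can continue in at most $q$ ways by touching and in at most $pq$ ways by crossing.
Since $q\kappa_{\rm t}\leq Cp^{-1/5}$, in both cases $q\kappa_{\rm t}+pq\kappa_{\rm c}\leq p^{-3\eps/4}$ for large $p$.
The choices in the first and the last cell give another factor $C_p$. Summing over all paths proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}(i)]
We have $|\Lambda_n(x)|\leq C_p\,p^{7n/4}$. Lemma~\ref{lem-corr}, H\"older's inequality and Proposition~\ref{prop-fm} give
$$\sum_{y\in\Lambda_n(x)}\EE\,Q_\Lambda(x,y)\leq C_p\Big(p^{-3\eps n/4}\,p^{\frac74(1-s)n}\Big)^{1/(2-s)}\leq C_p\,p^{-\eps n/2}.$$
As $\Lambda$ increases to $\GG$, the operators $\Hh|_\Lambda$ converge strongly to $\Hh$. Hence
$$\sup_t|\langle\delta_y,\exp(-it\Hh)\delta_x\rangle|\leq\liminf_\Lambda Q_\Lambda(x,y).$$
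Since $d(x,y)\leq2n+3$ for $y\in\Lambda_n(x)$, Fatou's lemma finishes the proof.
\end{proof}

\section{Absolutely continuous spectrum}\label{sec-ac}

Assume $\varphi\leq p^{-1/4-\eps}$, and let $J$ be the interval of Proposition~\ref{prop-lower}.
Consider an infinite cone with root $o$ and root Green's function $\Gamma$.
Its root cell carries $q-1$ further cones at $o$ and $N=(p-1)q$ cones at the other ordinary vertices. We call these cones the children.
Their root Green's functions are independent copies of $\Gamma$, and they are independent of the potential in the root cell.

\begin{prop}\label{prop-im}
Let $\zeta_0=p^{-12}$. For $e\in J$ and $0<\eta\leq\zeta_0$,
$$\PP\big(\im\Gamma(pe+i\eta)>\zeta_0\big)>\frac1{20N}\,.$$
\end{prop}

\begin{proof}
Let $P(\zeta)=\PP(\im\Gamma>\zeta)$, and suppose that $P(\zeta_0)\leq1/(20N)$.
Since $\eta>0$, we have $P(\zeta)\to1$ as $\zeta\to0$. So there is $\zeta=2^{-k}\zeta_0$ with $k\geq1$ and
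\begin{equation}\label{eq-zeta}
P(\zeta)\geq1/N>P(2\zeta).
\end{equation}
Put $\theta_j=\re\sigma_j/p$. Let $\Ee$ be the event, depending only on the children, that
\begin{itemize}
\item some child attached at a vertex $j_1\neq o$ has imaginary part larger than $\zeta$,
\item all children have imaginary part at most $\zeta_0$, and
\item $\sum_j|\theta_j|^\alpha\leq p^{-1/5}$.
\end{itemize}
There are at most $2N$ children. By \eqref{eq-zeta}, our supposition and \eqref{eq-sigma},
$$\PP(\Ee)\geq1-\exp(-1)-\tfrac1{10}-Cp^{-0.02}\geq\tfrac12 .$$

Condition on the children, with an outcome in $\Ee$, and define $X_j$ by \eqref{eq-S} for all $j$ in the clique.
With probability at least $\frac12$, both $U_o$ and $U_{j_1}$ lie in $[-\frac1{10},\frac1{10}]$. Condition also on such values.
Then $|X_o|$ and $|X_{j_1}|$ lie between $1/(1.4p)$ and $2/p$.
We apply Proposition~\ref{prop-lower} to the remaining indices, with constant $\theta_j$, $\beta=-1-X_o-X_{j_1}$ and $\tau=1/(100p^2)$. It shows that
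\begin{equation}\label{eq-res}
\Big|1+\sum_{j\in\text{clique}}X_j\Big|\leq\tau
\end{equation}
has conditional probability at least $cp^{-7/4+\eps}/\log^2p$.
The conditional probability that $|X_j|>p^3$ for some $j$ is at most $4bp^{-3}$.
After halving $c$, we may therefore require in addition that $|X_j|\leq p^3$ for all $j$.

Next we compare $X_j$ with $\gamma_j$.
If there are leaves, then $f_1=0$, so $|1+pU_i-pe|\geq p/2$ for every leaf. Thus $\eta$ changes each sum over leaves by at most $4\eta$. It follows that
$$|1/\gamma_j-1/X_j|\leq(q+5)\zeta_0\leq p^{-11},\qquad\text{and hence}\qquad|\gamma_j-X_j|\leq2p^{-5}.$$
Together with \eqref{eq-res} this gives $|D|\leq2\tau$ and $|\gamma_o|,|\gamma_{j_1}|\geq1/(2p)$. By \eqref{eq-ward} and \eqref{eq-rankone},
$$\im\Gamma\geq\Big|\frac{\gamma_o\gamma_{j_1}}{D}\Big|^2\im\sigma_{j_1}>\frac{\zeta}{(8p^2\tau)^2}>2\zeta .$$
Therefore $P(2\zeta)\geq cp^{-7/4+\eps}/\log^2p$. For large $p$ this exceeds $1/N$, which contradicts \eqref{eq-zeta}.
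\end{proof}

The remaining steps, a zero-one law and spectral averaging, are standard, cf.\ \cite{AW1,SW}.

\begin{proof}[Proof of Theorem~\ref{th-main}(ii)]
The Borel transform of a non-zero finite signed measure has finite non-zero boundary values almost everywhere.
By Fubini's theorem, for almost every $E\in pJ$ the limit $\Gamma(E+i0)$ almost surely exists and is finite and non-zero.
For such $E$, Proposition~\ref{prop-im} shows that $\pi_0=\PP(\im\Gamma(E+i0)=0)$ is smaller than one.
By \eqref{eq-ward} with $x=j=o$, the imaginary part can only vanish if it vanishes for the $q-1$ children at $o$.
So $\pi_0\leq\pi_0^{\,q-1}$, and $\pi_0=0$.

Let $x\in\GG$, and let $j$ be an ordinary vertex in its cell. The function $G(x,j;\cdot)$ does not vanish identically, because $\langle\delta_x,\Hh^{d(x,j)}\delta_j\rangle>0$.
Hence \eqref{eq-ward} shows that almost surely $\im G(x,x;E+i0)>0$ for almost every $E\in pJ$.
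In particular, $pJ$ belongs to the absolutely continuous spectrum.

Finally, write $G(x,x;z)=(W-\Theta(z))^{-1}$, where $W=pU_x$ and $\Theta$ does not depend on $W$.
By what we just proved, the set of $E\in pJ$ at which $\Theta(E+i0)$ exists and is real is almost surely a Lebesgue null set.
This set does not depend on $W$. It carries the singular part of the spectral measure of $\delta_x$ in $pJ$, since that part lives where $\im G(x,x;E+i\eta)\to\infty$.
By spectral averaging, the set has spectral measure zero for almost every $W$. As $x$ was arbitrary, there is almost surely no singular spectrum in $pJ$.
\end{proof}

\section{Proofs for the applications}

We write $\lambda=p\mu$ and $U=\mu V$. Then $H_\lambda+1$ has the form \eqref{eq-H} with $f(u)=\rho(u/\mu)/\mu$.
Fix a smooth even unimodal function $\chi$ which equals $1$ on $[-2,2]$ and is supported in $[-3,3]$.
Let $\chi_\delta$ be the probability density proportional to $\chi(3u/\delta)$. It is supported in $[-\delta,\delta]$ and has total variation at most $C/\delta$.
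Below, $a=1-o(1)$ always denotes the constant that normalizes the total mass to one.

\subsection{Proof of Theorem~\ref{th-cayley}}

Here $\ell=0$. In each example, $f_0$ is the part of $f$ that comes from $a\chi_\delta$.
The density $f$ will be constant on $I'=[e_*-2w,e_*+2w]\subset[0.8,1.2]$, and this constant is $\varphi=\varphi_+$.

\smallskip
(i) Let
\begin{equation}\label{eq-R}
\eps=\frac1{1000\,n},\qquad R=p^{4\eps},\qquad\text{so that}\qquad R^n=p^{0.004}.
\end{equation}
With $\delta=R^{-n}/10$ define
$$\rho(v)=a\chi_\delta(v)+p^{-1/4+2\eps}\sum_{k=0}^nR^k\chi(R^kv).$$
This density is smooth, even, unimodal and compactly supported.
For $1\leq\mu\leq R^n$, the density $f$ is supported in $[-3R^n,3R^n]$ and has total variation at most $CR^n$.
Its part $f_0=a\chi_{\mu\delta}$ is supported in $[-\frac1{10},\frac1{10}]$, and
$$f_1(u)=p^{-1/4+2\eps}\sum_{k=0}^n\frac{R^k}\mu\,\chi\Big(\frac{R^ku}\mu\Big)\leq2p^{-1/4+2\eps}R^n\leq p^{-1/5}.$$
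So (A2) and (A3) hold. Let $1\leq m\leq n$.

For $\mu=R^m/4$, the terms with $k\geq m$ vanish on $[0.8,1.2]$ and the others are constant there. Hence $\varphi=(4+o(1))\,p^{-1/4-2\eps}$.

For $\mu=R^m$, the terms with $k>m$ vanish on $[0.8,1.2]$ and the others are constant there. Hence $\varphi=(1+o(1))\,p^{-1/4+2\eps}$.

Theorem~\ref{th-main} gives the claim with $\lambda_{2m-1}=pR^m/4$ and $\lambda_{2m}=pR^m$.

\smallskip
(ii) Choose $\delta_0\in(0,\frac1{10}]$ so small that the compact sets
$$\Aa'=\{u/\mu:\ |u-1|\leq2\delta_0,\ \mu\in\Aa\},\qquad\Bb'=\{u/\mu:\ |u-1|\leq2\delta_0,\ \mu\in\Bb\}$$
are disjoint. Take even non-negative functions $\psi_\Aa,\psi_\Bb\in C_c^\infty(\RR)$ with disjoint supports which equal $1$ on $\Aa'$ and on $\Bb'$, respectively.
With $\delta=\delta_0/\max(\Aa\cup\Bb)$ put
$$\rho=a\chi_\delta+p^{-0.27}\psi_\Aa+p^{-0.23}\psi_\Bb .$$
For large $p$, (A2) and (A3) hold for all $\mu\in\Aa\cup\Bb$, and $I'\subset[1-2\delta_0,1+2\delta_0]$.
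Thus $\varphi=p^{-0.27}/\mu$ for $\mu\in\Aa$ and $\varphi=p^{-0.23}/\mu$ for $\mu\in\Bb$.
Theorem~\ref{th-main} with $\eps=1/100$ proves the statement for the sets $p\Aa$ and $p\Bb$. It remains to replace $V$ by $pV$.

\smallskip
(iii) Let $\delta=1/200$ and $\eps=1/100$. Let $V=pU$, where $U$ has the density
$$f(u)=a\chi_\delta(u)+p^{-0.27}\chi(u)+p^{-0.23}\,\chi\Big(\frac{|u|-1}\delta\Big).$$
Then $I'\subset[1-2\delta,1+2\delta]$ and $\varphi=p^{-0.27}+p^{-0.23}$. So $A+V$ is completely localized.

Let $V'_x=\pm p/20$ with equal probabilities. The variable $(V_x+V'_x)/p$ has the density $\frac12f(\cdot-\frac1{20})+\frac12f(\cdot+\frac1{20})$, which again satisfies (A2) and (A3).
For two equal atoms at $\pm\frac1{20}$, the equation $g=-1$ has the solution $e_0=\frac12(1+\sqrt{1.01})\in(1,1.003)$.
By monotonicity, the new level satisfies $|e_*-e_0|\leq\delta+o(1)$, so $I'\subset[0.99,1.01]$.
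Both translates of the last term of $f$ vanish on $[0.97,1.03]$. Hence $\varphi=p^{-0.27}$, and Theorem~\ref{th-main}(ii) applies. \qed

\subsection{Proof of Theorem~\ref{th-periodic}}

After rescaling, $\rho$ is supported in $[-1,1]$. We may assume that $\rho(0)=\lim_{v\to0}\rho(v)$.
Choose $L\geq4$ with $\rho\geq\frac23\rho(0)$ on $[-2/L,2/L]$.
Take $\eps$ and $R$ as in \eqref{eq-R}, and put $\Delta_k=R^{k-n-1}$ for $k=0,\dots,n$.
For each $k$, add to every clique
$$\ell_k=\lceil\Delta_k\,p^{3/4+2\eps}\rceil\ \text{ extra vertices of type $k$, each with }\lfloor(1-\Delta_k)p^2\rfloor\text{ leaves.}$$
Then (A1) holds. We consider $\mu=\Delta_m/4$ and $\mu=L\Delta_m$ for $1\leq m\leq n$.
These values satisfy $p^{-0.005}\leq\mu=o(1)$. So (A2) and (A3) hold with $f=f_0$, whose total variation is $2\rho(0)/\mu$.

Since $\rho$ is even, $e_*=1+O(\mu^2)$. Let $e\in I$ and let $j$ be of type $k$.
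The sum over the leaves in \eqref{eq-Y}, including the factor $1/p$, has variance $O(p^{-2})$ and mean
$$p^{-2}\lfloor(1-\Delta_k)p^2\rfloor\,g(e-1/p)=-(1-\Delta_k)+O(w).$$
Therefore, outside an event of probability at most $1/p$ which is independent of $U_j$,
$$Y_j=U_j-\Delta_k+O(w+\mu^2)=U_j-\Delta_k+o(\mu).$$
For $|\xi|\leq w$ this has two consequences.
\begin{itemize}
\item If $\Delta_k\leq\mu/L$, then $(\frac23-o(1))\,\rho(0)/\mu\leq f_{j,e}(\xi)\leq\rho(0)/\mu$.
\item If $\Delta_k\geq4\mu$, then $f_{j,e}(\xi)\leq b/p$.
\end{itemize}
For ordinary vertices $f_{j,e}(\xi)=0$.
The first alternative holds for $k\leq k_0$ and the second for $k>k_0$, where $k_0=m-1$ if $\mu=\Delta_m/4$, and $k_0=m$ if $\mu=L\Delta_m$.
Moreover $\sum_{k\leq k_0}\ell_k=(1+o(1))\Delta_{k_0}p^{3/4+2\eps}$. Hence
$$\big(\tfrac23-o(1)\big)\Phi\leq\varphi\leq\varphi_+\leq(1+o(1))\,\Phi,\qquad\Phi=\rho(0)\,p^{-1/4+2\eps}\,\frac{\Delta_{k_0}}\mu .$$
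For $\mu=\Delta_m/4$ we get $\Phi=4\rho(0)\,p^{-1/4-2\eps}$, and for $\mu=L\Delta_m$ we get $\Phi=L^{-1}\rho(0)\,p^{-1/4+2\eps}$.
So (A4) holds in both cases. Theorem~\ref{th-main} gives the claim with $\lambda_{2m-1}=p\Delta_m/4$ and $\lambda_{2m}=pL\Delta_m$. \qed

\end{document}
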